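# Moishezon Manifolds without Small Algebraic Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Moishezon manifold is an algebraic variety outside a subset of codimension two. We ask whether it can be turned into a complete algebraic variety by a change confined to such a subset, allowing the result to be singular and non-projective. We prove that the answer is negative in every dimension $n\ge 3$. Every projective threefold with $b_2=1$ has a smooth modification, with $b_2=2$, which is isomorphic in codimension one neither to a complete algebraic variety nor to a compact Kähler space. The dimension is optimal, and so is the Betti number in the non-uniruled case.

**Résumé.** Nous construisons, en toute dimension $n\ge3$, des variétés de Moishezon lisses qui ne sont isomorphes en codimension un à aucune variété algébrique complète. Nos exemples de dimension trois ne sont pas non plus isomorphes en codimension un à un espace kählérien compact.

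&nbsp;

A compact connected complex manifold $X$ of dimension $n$ is *Moishezon* when it carries $n$ algebraically independent meromorphic functions. Equivalently, it is a smooth proper algebraic space [Ar]. Such an $X$ has a projective modification [Moi], so the complement of a suitable analytic subset of codimension at least two is quasi-projective. For $n\le2$ the whole of $X$ is projective [C-K]. For $n=3$, Hironaka found examples which are not algebraic varieties ([Ha], Appendix B).

Since the defect sits in codimension two, one may hope to repair it there. In Hironaka's example, for instance, it is enough to contract one rational curve. Call a normal compact complex space a *small model* of $X$ if it is bimeromorphic to $X$ by an isomorphism in codimension one. Any sequence of flips, inverse flips, flops and small contractions produces a small model.

Does every Moishezon manifold have a small model which is an algebraic variety? Here and below a variety is a separated integral scheme of finite type over $\mathbf C$. We require neither projectivity nor mild singularities.

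**Theorem 1.** *Let $W$ be a smooth projective threefold with $b_2(W)=1$. There is a smooth Moishezon threefold $X$ with $b_2(X)=2$, and a modification $X\to W$, such that:*

*(a) no small model of $X$ is an algebraic variety;*

*(b) no small model of $X$ is a Kähler space;*

*(c) for every projective manifold $S$, no small model of $X\times S$ is an algebraic variety.*

Take for $W$ the space $\mathbf P^3$, a quintic threefold or a sextic threefold. With a suitable $S$ we get, in every dimension $n\geq3$, examples which are rational, of Kodaira dimension zero, or of general type. The first of them is explicit.

**Example.** Let $\Gamma\subset\mathbf P^2$ be a smooth cubic, and let $\eta\in \mathrm{Pic}^0(\Gamma)$ have infinite order. Choose $s\in H^0(\mathcal O_\Gamma(3)\otimes\eta)$ with nine distinct zeros, and $s'\in H^0(\mathcal O_\Gamma(4)\otimes\eta)$ vanishing at none of them. The image of
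$$\Gamma\to\mathbf P^3,\qquad x\mapsto[\,sx_0:sx_1:sx_2:s'\,]$$
is an irreducible curve of degree 12. It is smooth except at $[0:0:0:1]$, where it has nine smooth branches. The threefold $X$ is obtained by blowing up this curve, one branch at a time near the singular point.

The fibre of $X$ over that point consists of nine rational curves, and its complement $U$ is quasi-projective. Thus nine curves suffice to compactify $U$ as a complex manifold, while by (a) every algebraic compactification of $U$ has a divisor in its boundary.

&nbsp;

The modification $X\to W$ is built in (1.4) and has a single exceptional prime divisor $G$. Theorem 1 follows from two sharper statements, which allow the other divisors to be contracted (see Definition (1.1)).

**Theorem 2.** *Let $S$ be a projective manifold, possibly a point. Every bimeromorphic contraction from $X\times S$ to a normal complete algebraic variety contracts $G\times S$.*

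**Theorem 3.** *Every bimeromorphic contraction from $X$ to a normal compact Kähler space contracts $G$.*

**Remark 1.** The problem of making a proper threefold projective by small operations was raised by Kollár ([Ko], 5.2.2). Fujino and Sato [F-S] show that every complete toric variety has a projective small model. The question above asks much less than projectivity. In particular, a proof of (a) has no ample class on the model to work with.

The Minimal Model Program detects non-projectivity by means of rational curves ([B-C-H-M], [VP]), and there is a Kähler criterion for Fujiki's class [H-L-X]. Jia and Meng [J-M] give Moishezon manifolds without nef and big classes, which is a property of the manifold itself and not of all its small models.

Statement (b) does not follow from (a). A Kähler Moishezon space is projective if its singularities are rational, but not in general (see [Na]).

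**Remark 2.** The ingredients of the construction are classical. The branch-by-branch blow-up is Hironaka's ([Ha], Appendix B). A line bundle of infinite order on a cubic is the device of Rees [Re] and Zariski [Za] for obtaining algebras which are not finitely generated. It also gives non-algebraic normal singular surfaces ([Ha], V.5.7.3). Roberts [Ro] used an irreducible space curve with many branches to obtain a non-noetherian symbolic blow-up.

These examples do not suffice for our purpose. A small model of $X$ need not map to $W$, and each of its affine charts may come from a different divisor class. We therefore place the curve so that all movable classes can be controlled at once (Lemma (2.1)). One valuation then defeats every possible affine chart.

**Remark 3.** By [C-K], dimension three is the lowest possible. For non-uniruled manifolds the value $b_2=2$ is also the lowest possible, by Proposition (3.1).

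## 1. Some definitions and the construction.

**Definition (1.1).** A bimeromorphic map $X\dashrightarrow Y$ between normal compact complex spaces is a *contraction* if every prime divisor of $Y$ is the strict transform of a prime divisor of $X$. A prime divisor of $X$ is *contracted* if its strict transform is not a divisor. A small model is thus the target of a contraction which contracts no divisor. We use the same letter for a prime divisor and for its strict transforms.

**Definition (1.2).** A complex space is *Kähler* if it carries a form $\omega$ which is given locally, in an embedding into some $\mathbf C^N$, by a smooth strictly plurisubharmonic potential. The pull-back of $\omega$ to a manifold is a smooth, closed, semipositive $(1,1)$-form.

**(1.3).** We write $\equiv$ for numerical equivalence. We use the following facts about projective varieties; see [La], 2.2, and [K-M], 3.39.

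1. (Kodaira's lemma.) A big divisor is $\mathbf Q$-linearly equivalent to the sum of an ample and an effective $\mathbf Q$-divisor. A big $\mathbf R$-divisor is numerically the sum of an ample and an effective $\mathbf R$-divisor.
2. A nef $\mathbf R$-divisor is big if and only if its top self-intersection is positive.
3. (Negativity lemma.) Let $\pi$ be a birational morphism of projective manifolds. If $\Theta$ is a $\pi$-exceptional $\mathbf R$-divisor and $-\Theta$ is $\pi$-nef, then $\Theta\ge0$.

**(1.4). The threefold $X$.** Let $W$ be as in Theorem 1, and let $H$ be a very ample divisor on it. Since $b_2(W)=1$, we have $h^{2,0}(W)=0$. We also have $h^{1,0}(W)=0$: a non-zero holomorphic 1-form $\alpha$ would give a non-zero class $[i\alpha\wedge\bar\alpha]$ of square zero, which cannot be a multiple of $H$.

Three general members of $|H|$ meet transversally at points $p_1,\dots,p_\delta$, where $\delta=H^3$. Let $W'\subset W\times\mathbf P^2$ be the blow-up of these points, and let $\varphi:W'\to\mathbf P^2$ be the second projection. It maps each exceptional plane $E'_i$ isomorphically onto $\mathbf P^2$, and $\varphi^*\mathcal O(1)=\mathcal O(H-\sum E_i')$.

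Let $\Gamma\subset\mathbf P^2$ be a general cubic. By Bertini's theorems,
$$F':=\varphi^{-1}(\Gamma)\subset W\times\Gamma$$
is a smooth irreducible surface. It meets $E_i'$ transversally along a copy $\Gamma_i'$ of $\Gamma$.

Fix $\eta\in\mathrm{Pic}^0(\Gamma)$ of infinite order. The bundle $\mathcal O_\Gamma(3)\otimes\eta$ has degree 9, so
$$\mathcal A:=\mathcal O_{F'}(H)\otimes\varphi^*(\mathcal O_\Gamma(3)\otimes\eta)$$
is very ample on $F'$. Choose a smooth irreducible curve $A'\in|\mathcal A|$ transversal to all the $\Gamma_i'$. It meets $E_i'$ transversally at nine points of $\Gamma'_i$, whose sum belongs to $|\mathcal O_\Gamma(3)\otimes\eta|$. Its image $A\subset W$ is irreducible and smooth away from the $p_i$, and it has nine smooth branches at each $p_i$.

Take disjoint small balls $\Omega_i$ around the $p_i$, in which the branches are closed smooth curves meeting only at $p_i$. In $\Omega_i$ blow up the first branch, then the strict transform of the second, and so on. Each centre is a smooth curve meeting the fibre over $p_i$ at one point. Hence the result is smooth, and its fibre over $p_i$ is a union of nine rational curves.

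Over $\Omega_i\setminus\{p_i\}$ we have simply blown up $A$. So these pieces glue with
$$U:=\text{the blow-up of }W\setminus\{p_1,\dots,p_\delta\}\text{ along }A\setminus\{p_1,\dots,p_\delta\}$$
to give a compact manifold $X$ and a modification $X\to W$. In particular $X$ is Moishezon. The set $X\setminus U$ is a union of curves, and $A\setminus\{p_1,\dots,p_\delta\}$ is connected. Therefore there is one exceptional prime divisor $G$, and
$$b_2(X)=b_2(U)=b_2(W)+1=2 .$$

**(1.5). A projective model.** Let $Z$ be the blow-up of $W'$ along $A'$. Its exceptional divisor is the strict transform of $G$. It is a $\mathbf P^1$-bundle over $A'$, and we denote a general fibre by $\ell$. Let $F$ and $E_i$ be the strict transforms of $F'$ and $E_i'$, and put $E=\sum E_i$.

Since $Z\setminus E=U$, *the prime divisors of $X$ are exactly the prime divisors of $Z$ other than the $E_i$.* We have $h^{1,0}(Z)=h^{2,0}(Z)=0$, and the classes $H,G,E_1,\dots,E_\delta$ form a basis of $H^2(Z,\mathbf R)$.

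The surface $F$ is isomorphic to $F'$, with $G|_F=A'$, and
$$F\sim 3H-3E-G.$$
By the choice of $\mathcal A$ we get $\mathcal O_F(H+F)=\varphi^*\eta^{-1}$, which is numerically trivial. On curves not contained in $F$, both $H$ and $F$ have non-negative degree. It follows that
$$M:=H+F\sim4H-3E-G\qquad\text{is nef.}$$

The surface $E_i$ is the plane blown up at nine points. The curve $\Gamma_i:=F\cap E_i$ is the strict transform of the cubic through them. Thus
$$\Gamma_i\sim-K_{E_i},\qquad H|_{E_i}\sim 0,\qquad M|_{E_i}\sim\Gamma_i,\qquad \mathcal O_{E_i}(\Gamma_i)|_{\Gamma_i}=\eta^{-1}.\tag{1.5.1}$$
In particular $\Gamma_i^2=0$ on $E_i$, so $\Gamma_i$ is nef on $E_i$.

## 2. Proofs of Theorems 2 and 3.

We first show that every movable class on $Z$ becomes nef after adding an effective divisor supported on $E$. This changes nothing on $X$.

**Lemma (2.1).** *Let $D\equiv aH-tG-\sum m_iE_i$ be an $\mathbf R$-divisor on $Z$ whose restrictions to $G$, to $F$ and to every $E_i$ are pseudo-effective. Then*
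$$t\ge0,\qquad a\ge4t,\qquad m_i\ge3t .$$
*The divisor*
$$N:=D+\sum(m_i-3t)E_i\equiv tM+(a-4t)H$$
*is nef, and it is big unless $N\equiv0$. Moreover $N\cdot\ell=t$ and $N|_{E_i}\equiv t\,\Gamma_i$.*

**Proof.** The classes $\ell$ on $G$, $H|_F$ on $F$, and $\Gamma_i$ on $E_i$ are nef. So each has non-negative intersection with the corresponding restriction of $D$.

On $G$ we have $D\cdot\ell=t$. On $F$ we have $G|_F\equiv(4H-3E)|_F$ and $H\cdot E_i\equiv0$, whence
$$D\cdot H\cdot F=(a-4t)\,H^2\cdot F=3\delta(a-4t).$$
On $E_i$ we have $G\cdot\Gamma_i=9$ and $E_i\cdot\Gamma_i=-3$, whence $D\cdot\Gamma_i=3m_i-9t$. This gives the three inequalities.

Now $N$ is a non-negative combination of the nef divisors $M$ and $H$. Both are big, because $M=H+F$. The last assertions follow from $E_i\cdot\ell=0$ and (1.5.1). ∎

**Lemma (2.2).** *Only countably many irreducible curves $C\subset E_1$ satisfy $C\cdot\Gamma_1=0$.*

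**Proof.** Let $C\ne\Gamma_1$ be such a curve. It is disjoint from $\Gamma_1$. By the Hodge index theorem $C^2\le0$, with equality only if $C$ is numerically proportional to $\Gamma_1$.

In the case of equality, $kC\sim r\Gamma_1$ for some positive integers $k,r$, because $E_1$ is rational. Restricting to $\Gamma_1$, we find that $\eta^{-r}$ is trivial, contrary to the choice of $\eta$.

So $C^2<0$, and $C$ is the only irreducible curve in its numerical class. ∎

&nbsp;

**(2.3). Proof of Theorem 2.** Let $X\times S\dashrightarrow Y$ be a contraction to a normal complete variety, and suppose that $G\times S$ is not contracted. Meromorphic functions on complete varieties are rational, so $Y$ is birational to $Z\times S$. Every prime divisor of $Y$ is a prime divisor of $Z\times S$ different from all the $E_i\times S$.

Let $v$ be the valuation of the common function field given by the multiplicity along $\Gamma_1\times S$. We also write $v(\Delta)$ for the multiplicity of a divisor $\Delta$ of $Z\times S$ along this subvariety.

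Since $Y$ is complete, $v$ has a centre on $Y$. Since $Y$ is a scheme, the generic point of the centre lies in an affine open set $V=\mathrm{Spec}\,R$. Then
$$v(f)\ge0\quad\text{for every non-zero }f\in R.\tag{2.3.1}$$

Choose non-zero generators $f_1,\dots,f_r$ of the $\mathbf C$-algebra $R$. Let $\Delta$ be the smallest effective divisor on $Z\times S$ such that $\Delta+\mathrm{div}(f_j)\ge0$ for all $j$. By minimality, $|\Delta|$ has no fixed component. Also $\Delta\neq0$, since the $f_j$ are not all constant.

**Claim (a).** *A rational function on $Z\times S$ whose poles lie in $\mathrm{Supp}\,\Delta\cup(E\times S)$ belongs to $R$.*

**Proof.** A prime divisor of $V$ is a prime divisor of $Z\times S$. It is not one of the $E_i\times S$. It is not a component of $\Delta$ either, because no $f_j$ has a pole along it. So the function has no pole on $V$, and $V$ is normal. ∎

As $h^{1,0}(Z)=0$, we have $\mathrm{Pic}(Z\times S)=\mathrm{Pic}(Z)\times \mathrm{Pic}(S)$. By the Künneth formula we can write
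$$\Delta\sim D\times S+Z\times B$$
with $D$ and $B$ effective, and $|D|$ has no fixed component. Hence Lemma (2.1) applies to $D$. We keep its notation; here $t$ and the $m_i$ are integers. Put
$$\Delta':=\Delta+\sum(m_i-3t)\,E_i\times S\ \sim\ N\times S+Z\times B .$$
Then $\Delta'\ge\Delta$, and $\Delta'$ is supported in $\mathrm{Supp}\,\Delta\cup(E\times S)$.

The $f_j$ are not all constant on a general slice $Z\times\{s\}$, so $\Delta'$ cuts a non-zero effective divisor on it. Thus $N\not\equiv0$, and $N$ is nef and big.

**Claim (b).** *$v(\Delta')=0$.*

**Proof.** By Kodaira's lemma, $N\sim_{\mathbf Q}L+\Lambda$ with $L$ ample and $\Lambda$ effective. For a rational number $0<\varepsilon<1$ we have
$$N\sim_{\mathbf Q}\big((1-\varepsilon)N+\varepsilon L\big)+\varepsilon\Lambda ,$$
and the first summand is ample because $N$ is nef. So for sufficiently divisible $k>0$ there is $N_k\in|kN|$ with
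$$\mathrm{mult}_{\Gamma_1}N_k=k\varepsilon\,\mathrm{mult}_{\Gamma_1}\Lambda.$$

Write
$$N_k\times S+Z\times kB=k\Delta'+\mathrm{div}(f).$$
The left side is effective, so the poles of $f$ lie in $\mathrm{Supp}\,\Delta'$. By Claim (a), $f\in R$, and by (2.3.1), $v(f)\ge0$. The divisor $Z\times B$ does not contain $\Gamma_1\times S$. Therefore
$$0\le v(\Delta')\le\varepsilon\,\mathrm{mult}_{\Gamma_1}\Lambda.$$
Now let $\varepsilon$ tend to zero. ∎

For general $s\in S$, the divisor $\Delta'$ thus cuts on $Z\times\{s\}$ an effective divisor $N_s\sim N$ which does not contain $\Gamma_1$.

On the rational surface $E_1$, numerical and linear equivalence coincide, so $N|_{E_1}\sim t\Gamma_1$. By (1.5.1),
$$\mathcal O(N_s)|_{\Gamma_1}=\eta^{-t}.$$
This bundle has degree zero and a non-zero section, so it is trivial. Since $\eta$ has infinite order, $t=0$.

The divisor $N_s$ does not contain $E_1$, and $N_s|_{E_1}\equiv0$. Hence $N_s$ is disjoint from $E_1$. As $G$ meets $E_1$, it is not a component of $N_s$. Since $N_s\cdot\ell=t=0$, a general fibre $\ell$ of $G$ is disjoint from $N_s$.

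The poles of the $f_j$ lie in $\mathrm{Supp}\,\Delta'$. We conclude that the $f_j$ are regular at the generic point of $G\times S$. They are also regular, hence constant, on the general curve $\ell\times\{s\}$.

The first of these facts says that the valuation of $G\times S$ has its centre on $V$. The function field of that centre is generated by the restrictions of the $f_j$ to $G\times S$. By the second fact, its transcendence degree is less than $\dim (G\times S)$. The centre of a valuation on the separated scheme $Y$ is unique, so $G\times S$ is contracted. This contradiction proves the theorem. ∎

&nbsp;

**(2.4). Proof of Theorem 3.** Let $X\dashrightarrow Y$ be a contraction to a normal compact space with a Kähler form $\omega$, and suppose that $G$ is not contracted. Resolving the map $Z\dashrightarrow Y$ by blow-ups, we obtain a projective manifold $T$, a birational morphism $\pi:T\to Z$ and a bimeromorphic morphism $q:T\to Y$. The map $q$ contracts every $\pi$-exceptional divisor and the strict transform of every $E_i$.

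Since $h^{2,0}(T)=0$, the class of $q^*\omega$ is the class of an $\mathbf R$-divisor $P$. It is nef, and it is big because $\int_Tq^*\omega^3>0$. A curve has $P$-degree zero exactly when $q$ contracts it. Moreover,
$$P^2\cdot\Sigma=0\quad\text{for every prime divisor }\Sigma\text{ contracted by }q.\tag{2.4.1}$$

Put $D=\pi_*P$ and write $P=\pi^*D-\Theta$. The divisor $\Theta$ is $\pi$-exceptional, and it is effective by the negativity lemma. On the strict transform of any of $G$, $F$, $E_i$, the divisor $\pi^*D=P+\Theta$ restricts to the sum of a nef and an effective divisor. Pushing forward, we see that Lemma (2.1) applies to $D$.

The strict transform $\ell'$ of a general $\ell$ is not contracted by $q$ and does not lie in $\mathrm{Supp}\,\Theta$. So
$$t=D\cdot\ell\ge P\cdot\ell'>0.$$
With $N$ as in the lemma, we have
$$P=\pi^*N-\Theta',\qquad \Theta':=\Theta+\sum(m_i-3t)\,\pi^*E_i\ \ge0,$$
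and $q$ contracts all the components of $\Theta'$.

**Claim (c).** *$\Theta'=0$.*

**Proof.** Write $P\equiv L+\Lambda$ with $L$ ample and $\Lambda$ effective. After moving a small multiple of $\Theta'$ from $L$ to $\Lambda$, we may assume that $\mathrm{Supp}\,\Lambda$ contains $\mathrm{Supp}\,\Theta'$.

Suppose that $\Theta'\ne0$, and let $\lambda>0$ be the least number with $\lambda\Lambda\ge\Theta'$. Some component $\Sigma$ of $\Theta'$ does not occur in $\lambda\Lambda-\Theta'$. We have
$$(1+\lambda)P\equiv(\pi^*N+\lambda L)+(\lambda\Lambda-\Theta').$$
The first summand is ample, and the second restricts to an effective divisor on $\Sigma$. So $P|_\Sigma$ is big as well as nef, and $P^2\cdot\Sigma>0$. This contradicts (2.4.1). ∎

Thus $P=\pi^*N$. The strict transform of $E_1$ is contracted by $q$, so it is covered by curves of $P$-degree zero. Hence through a general point of $E_1$ there passes an irreducible curve $C\subset E_1$ with
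$$0=N\cdot C=t\,(\Gamma_1\cdot C).$$
Since $t>0$, this contradicts Lemma (2.2). ∎

Passing to a small model contracts no divisor. So Theorem 2 gives parts (a) and (c) of Theorem 1, and Theorem 3 gives part (b).

## 3. Further remarks and a conjecture.

The following consequence of [B-C-H-M] is presumably known to experts. It justifies Remark 3, since a Moishezon manifold with big anticanonical bundle is uniruled.

**Proposition (3.1).** *Let $X$ be a Moishezon manifold with $b_2(X)=1$ such that $-K_X$ is not big. Then $X$ has a projective small model.*

**Proof.** Let $\pi:\tilde X\to X$ be a modification with $\tilde X$ smooth and projective, and let $D_i$ be its exceptional prime divisors. Let $L$ be a general very ample divisor on $\tilde X$, and put $L_X=\pi_*L$. Write
$$K_{\tilde X}=\pi^*K_X+\sum a_iD_i,\qquad \pi^*L_X=L+\sum b_iD_i,$$
with $a_i>0$ and $b_i\ge0$. The divisor $L_X$ is big, so by hypothesis $K_X\equiv\kappa L_X$ with $\kappa\ge0$ rational. For small rational $\varepsilon>0$ we have
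$$K_{\tilde X}+\varepsilon L=\pi^*(K_X+\varepsilon L_X)+\sum(a_i-\varepsilon b_i)D_i\equiv(\kappa+\varepsilon)L+\sum(a_i+\kappa b_i)D_i .$$
The middle expression shows that the stable base locus contains every $D_i$. The last shows that the divisor is big and that its stable base locus lies in $\bigcup D_i$.

By [B-C-H-M], Theorem 1.2, a projective klt pair with big log canonical divisor has a projective log terminal model. Apply this to $(\tilde X,\varepsilon L)$. On the model the log canonical divisor is semiample, by the base point free theorem. So the contraction to the model contracts exactly the divisors in the stable base locus, that is, the $D_i$. It is therefore a small model of $X$. ∎

**Remark (3.2).** The obstruction in Theorem 1 is not topological. Carry out the construction of the Example with $\eta$ trivial. The curve is then the complete intersection of the cubic cone with the quartic $x_3s=s'$. The blow-up of its ideal is projective, agrees with $X$ away from the vertex, and has a one-dimensional fibre over the vertex. Its normalization is thus a projective small model of $X$.

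A small change of $\eta,s,s'$ deforms $X$ in a smooth proper family, and it can be chosen so that $\eta$ has infinite order. Hence the existence of an algebraic small model is not stable under small deformations.

**Remark (3.3).** Two cases are not settled here. The first is that of Moishezon manifolds with $b_2=1$ and big anticanonical bundle. The second is that of an arbitrary bimeromorphic class. The construction (1.4) makes sense for every projective threefold $W$, but Lemma (2.1) uses the fact that all divisor classes on $W$ are proportional.

We expect the second restriction to be unnecessary.

**Conjecture.** *Every Moishezon manifold of dimension at least three is bimeromorphic to a Moishezon manifold which has no algebraic small model.*

By Theorem 1(c), this holds after taking the product with $\mathbf P^3$.
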